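# Bounds for profinite groups with a specified Sylow subgroup

Claude

*Autonomous unpublished manuscript*

## Abstract

Reid gave conditions on a finitely generated pro-$p$ group $S$ that bound the index of $O_p(G)$ in every profinite group $G$ with $p$-Sylow subgroup $S$ and $O_{p'}(G)=1$. We remove one of his two hypotheses for odd $p$ and weaken it for $p=2$. We also show that, up to passing to open subgroups and images, lamplighter groups are the only obstruction to such a bound for groups without components. The further assertion that there are only finitely many groups $G$ turns out to be false: for every $p$ we construct a just infinite $S$ for which there are uncountably many.

## Preface

Let $S$ be a finitely generated pro-$p$ group. Following Reid [R1, Chapter 6], say a profinite group $G$ is a *$p'$-embedding* of $S$ if $S$ is a $p$-Sylow subgroup of $G$ and $O_{p'}(G)=1$. Say $G$ is *layer-free* if it has no components. Write $\mathcal K(S)$ for the set of open normal subgroups of $S$ not contained in $\Phi(S)$.

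Theorem 6.5.1 of [R1], published as Theorem 1.6 of [R2], concerns infinite groups $S$ such that $\mathcal K(S)$ is finite and every term of the derived series is open. It asserts that such an $S$ has finitely many $p'$-embeddings up to isomorphism. The argument first bounds $|G:O_p(G)|$, and then passes from the bound to finiteness by an extension theorem. The only other general bounds I know of are for layer-free embeddings of groups of finite rank, and for $p$-separable embeddings when $\mathcal K(S)$ is finite [R2].

This leaves two questions. First, how far does the bound extend?

**Definition.** Let $b(S)$ be the supremum of $|G:O_p(G)|$ over all finite groups $G$ such that $C_G(O_p(G))\le O_p(G)$ and a $p$-Sylow subgroup of $G$ is an image of $S$. A *lamplighter group* is a pro-$p$ group $\mathbb F_p[[T/A]]\rtimes T$, where $A$ is a closed subgroup of infinite index in the pro-$p$ group $T$.

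By Lemma 1.2 below, $b(S)$ bounds $|G:O_p(G)|$ for every layer-free $p'$-embedding $G$ of $S$, or of any image of $S$.

**Theorem A.** *Let $S$ be a finitely generated pro-$p$ group. Then $b(U)$ is finite for every open subgroup $U$ of $S$ if and only if no open subgroup of $S$ has a lamplighter image.*

**Theorem B.** *Let $S$ be a finitely generated pro-$p$ group such that $\mathcal K(S)$ is finite, and let $t$ bound the indices of its members.*

1. *If $p$ is odd, then $b(S)$ is bounded by a function of $p$ and $t$.*
2. *If $p=2$, then $b(S)$ is finite provided that no open subgroup of $S$ has $C_2\wr\mathbb Z_2$ as an image.*

If $S$ is infinite and $\mathcal K(S)$ is finite, then every $p'$-embedding is layer-free [R1, Lemmas 6.2.3 and 6.5.2], so Theorem B applies to all of them. Reid's hypothesis on the derived series implies the proviso in part 2. That proviso cannot be deleted unless there are only finitely many Mersenne primes (Example 2.6).

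Second, does the bound imply finiteness? It does not.

**Theorem C.** *For every prime $p$ there are an insoluble just infinite pro-$p$ group $S$ and a finite group $H$ such that $S$ has $2^{\aleph_0}$ pairwise non-isomorphic $p'$-embeddings $G$ with $G/O_p(G)\cong H$.*

This group satisfies both of Reid's hypotheses. So the finiteness assertions of [R1, 6.2.7, 6.5.1, 6.5.5] and [R2, 1.3, 1.6, 1.7] fail as stated. The gap is in the extension theorem [R1, 6.2.6]. Its induction produces an isomorphism of finite images that need not be the identity on the Sylow subgroup, although the next step requires this. What Reid's argument establishes is the bound, and this is the conclusion that Theorems A and B extend.

Theorems A and B use the classification of finite simple groups. The division into a coprime case and a component case, and the use of Tate's theorem, follow [R1, R2]. The coprime case is treated by the method of Hall and Higman [HH], and the role of wreath product images is suggested by Yoshida's transfer theorem [Yo]. Theorem C exploits complements that share a Sylow subgroup without being conjugate, as in Losey and Stonehewer [LoS] and the counterexamples to Külshammer's question [BMR]. We insert such complements at every level of a branch group of a familiar kind [BGS].

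## 1 Preliminaries

### 1.1 Definitions and conventions

Subgroups are closed and homomorphisms are continuous. Write $d(S)$ for the number of generators of $S$, and $k$ for the algebraic closure of $\mathbb F_p$. Groups of rank-one or higher Lie type are named as in [GLS].

**Definition 1.1.** A *test group* for $S$ is a finite group $G$ such that $V=O_p(G)$ is elementary abelian and self-centralising, and a $p$-Sylow subgroup $Y$ of $G$ is an image of $S$. Given a test group, we always write $H=G/V$ and $T=Y/V$. Thus $O_p(H)=1$ and $H$ acts faithfully on $V$.

**Lemma 1.2.** *Let $S$ be a finitely generated pro-$p$ group.*

1. *Let $G$ be a group as in the definition of $b(S)$, or a layer-free $p'$-embedding of an image of $S$. Then $G/\Phi(O_p(G))$ is a test group for $S$.*
2. *In a test group, $|H|$ is bounded by a function of $p$, $d(S)$ and $|T|$.*
3. *In a test group, let $R\neq1$ be a $p'$-subgroup of $H$ normalised by $T$. Then $[V,R]\ne0$ and $Y/C_V(R)\cong[V,R]\rtimes T$. In particular, $V\not\le\Phi(Y)$.*

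*Proof.* (1) The group $P=O_p(G)$ is open and $G/P$ acts faithfully on $P/\Phi(P)$; see [R2, Lemma 1.1 and Corollary 2.5].

(2) We have $H\le \mathrm{GL}(V)$, and $\dim V\le d(S)|T|$ by the Schreier index formula.

(3) We have $V=C_V(R)\oplus[V,R]$. Work in the preimage of $RT$, modulo $C_V(R)$. By the Frattini argument, the normaliser of a lift of $R$ is a complement to $[V,R]$. ∎

We use Tate's theorem in the following form [R1, Corollary 2.2.1]: if a normal subgroup of a finite group meets a $p$-Sylow subgroup $T$ inside $\Phi(T)$, then it has a normal $p$-complement.

### 1.2 Wreath product images

Let $w(S)$ be the supremum of $|X|$ over all images of $S$ of the form $C_p\wr_XT=\mathbb F_p[X]\rtimes T$, where $T$ is a finite $p$-group acting transitively on $X$.

**Lemma 1.3.** *A finitely generated pro-$p$ group $S$ has a lamplighter image if and only if $w(S)$ is infinite.*

*Proof.* A lamplighter group clearly has $w$ infinite. Conversely, consider pairs $(A,\delta)$, where $|S:A|=p^n$ and $\delta:S\to\mathbb F_p[S/A]$ is a crossed homomorphism that is surjective on the core of $A$. Such a pair exists exactly when $S$ has an image $C_p\wr_XT$ with $|X|=p^n$, and there are finitely many pairs for each $n$.

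If $A$ has index $p$ in $A_1$, then composing $\delta$ with $\mathbb F_p[S/A]\to\mathbb F_p[S/A_1]$ gives a pair for $n-1$. If $w(S)$ is infinite, König's lemma gives an infinite compatible sequence of pairs. The inverse limit of the corresponding images is a lamplighter group. ∎

**Lemma 1.4.** *Let $T$ be a finite $p$-group, $X$ a transitive $T$-set, and $V$ an $\mathbb F_pT$-module generated by $d$ elements.*

1. *If $V\otimes k$ has $k[X]$ as an image, then $V$ has $\mathbb F_p[X]$ as an image.*
2. *If $V\otimes k$ has an image that contains $k[X]$ with codimension at most $1$, then $V\rtimes T$ has a subgroup $U$ of index at most $p^{d+1}$ with $w(U)\geq|X|/p$.*

*Proof.* (1) The augmentation submodule is the unique maximal submodule of $k[X]$. So a homomorphism into $k[X]$ is surjective exactly when its composite with the augmentation is non-zero. Since $\mathrm{Hom}_T(V\otimes k,k[X])$ is spanned by maps defined over $\mathbb F_p$, one of these is surjective.

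(2) We may assume $|X|>1$. The image of $[V,T]\otimes k$ lies in $k[X]$ and contains the augmentation submodule. Let $T_1$ be a maximal subgroup of $T$ containing the stabiliser of a point, and let $X_1$ be the $T_1$-orbit of that point. Then $|X_1|=|X|/p$, and the augmentation submodule projects onto $k[X_1]$. By (1), we can take $U=[V,T]\rtimes T_1$. ∎

### 1.3 Sylow subgroups of almost simple groups

The first lemma extends [R1, Corollary 1.7.4] to allow outer automorphisms. For the structure of automorphism groups, see [GLS, §2.5].

**Lemma 1.5.** *Let $L$ be a non-abelian finite simple group, and let $A$ be a $p$-subgroup of $\mathrm{Aut}(L)$ containing a $p$-Sylow subgroup of $L$. Put $d=d(A)$ and $m=|A:A\cap L|$.*

1. *If $L$ is alternating, or classical in characteristic other than $p$, then its degree or rank is bounded by a function of $p$ and $d$.*
2. *If $L$ is of Lie type in characteristic $p$, then $|L|$ is bounded by a function of $p$, $d$ and $m$. Moreover, a subgroup of index at most $3$ in $A$ has an image $C_p\wr C_n$ with $n\ge m/9$.*

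*Proof.* (1) A $p$-Sylow subgroup of $\mathrm{Sym}(s)$ or $\mathrm{Alt}(s)$ needs at least $\lfloor\log_ps\rfloor-1$ generators. This deals with alternating groups.

Let $L$ be classical, with natural module $W$ of large dimension. By the construction of its Sylow subgroups [We, CF], there is a decomposition $W=W_0\oplus W_1\oplus\dots\oplus W_s$ with these properties:

- the dimensions of the summands are bounded in terms of $p$;
- $W_1,\dots,W_s$ are isometric;
- the stabiliser of the decomposition has $p'$-index in the full isometry group.

If there is a form, the summands are orthogonal and non-degenerate, and in the orthogonal case $W_1$ has even dimension.

By Witt's lemma, the decompositions of this type form a single orbit under isometries, so their number is prime to $p$. They are permuted by all semisimilarities, and a subgroup $A_1$ of index at most $2$ in $A$ is induced by semisimilarities. Hence $A_1$ fixes one of the decompositions. Its stabiliser in $L$ induces at least $\mathrm{Alt}(s)$ on the summands, so $A_1$ maps onto a $p$-Sylow subgroup of $\mathrm{Alt}(s)$ or $\mathrm{Sym}(s)$. This bounds $s$.

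(2) We may ignore the finitely many small exceptional groups, for which $m\le9$. Let the field of definition have order $p^f$, and let $s$ be the twisted rank. The outer diagonal automorphisms form a $p'$-group. So up to conjugacy $A=U\rtimes\Gamma_1$, where $U=A\cap L$, and a subgroup $\Gamma$ of index at most $3$ in $\Gamma_1$ is a cyclic group of field automorphisms.

The simple root subgroups give an image of $U$ that is a product of $s$ additive groups of fields, each of order at least $p^f$. Hence $sf\le d(U)\le md$. The group $\Gamma$ acts on each field by Galois automorphisms, with kernel of order at most $3$. The last assertion now follows from the normal basis theorem. ∎

**Lemma 1.6.** *Let $L$ be a simple group of Lie type over the field of order $\ell^f$, where $\ell\ne p$ is prime, arising from an algebraic group of rank $r$. Put $q=\ell^f$, except that $q=\ell^{f/2}$ for Suzuki and Ree groups. There are positive constants $c,C,M$, depending only on $p$ and $r$, such that:*

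1. *a $p$-Sylow subgroup of $L$ has an abelian subgroup $D$ of index at most $C$, with $d(D)\le r$ and $|D|\le Cq^r$;*
2. *$\mathrm{Out}(L)$ has order at most $Cf$, and has a cyclic subgroup of index at most $C$;*
3. *$|L|_p\le(\ell^Mf)^r$;*
4. *every non-trivial irreducible representation over $k$ of a quasisimple cover of $L$ has degree at least $cq^r$.*

*Proof.* A $p$-Sylow subgroup normalises a maximal torus [SS, II.5.19], which gives (1). Part (2) is in [GLS, §2.5], and (4) follows from the table of Landazuri and Seitz [LaS].

For (3), the order formulae show that $|L|_p$ divides $(\ell^{fM}-1)^r$ for a suitable multiple $M$ of $2(p-1)$. The $p$-part of $\ell^{fM}-1$ is the $p$-part of $(\ell^M-1)f$. ∎

## 2 The index of the $p$-core

### 2.1 Coprime action

**Proposition 2.1.** *Let $S$ be a finitely generated pro-$p$ group such that $w(U)$ is finite for every open subgroup $U$. Then $|T:C_T(O_{p'}(H))|$ is bounded over all test groups for $S$.*

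*Proof.* Here "bounded" means bounded in terms of $S$ alone. Let $N$ be a normal subgroup of $T$ that does not centralise $O_{p'}(H)$. We will find a subgroup of bounded index in $T$ that does not contain $N$. This suffices, because the intersection of all subgroups of $T$ of at most a given index has bounded index.

Some $T$-invariant Sylow subgroup of $O_{p'}(H)$, say for the prime $q$, is not centralised by $N$. By [Go, Theorem 5.3.8], it contains a $T$-invariant special subgroup $Q$ such that $T$ acts irreducibly on $B=Q/\Phi(Q)$ and $N$ acts non-trivially on $B$. Here *special* means that either $Q$ is elementary abelian, or $Q'=\Phi(Q)=Z(Q)$ is elementary abelian. Since $N$ is normal, $C_B(N)=0$.

Put $V_0=[V,Q]$. By Lemma 1.2, $V_0\rtimes T$ is an image of $S$, so $V_0$ is generated by $d(S)$ elements as a $T$-module. As $S$ has finitely many open subgroups of each index, Lemma 1.4 gives the following.

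$(*)$ *Suppose $T_1$ has bounded index in $T$, and the $T_1$-module $V_0\otimes k$ has an image containing $k[X]$ with codimension at most $1$, where $X$ is a transitive $T_1$-set. Then $|X|$ is bounded.*

Let $W$ be a simple image of the $k[QT]$-module $V_0\otimes k$; then $C_W(Q)=0$. Put $Z=Q$ if $Q'$ acts trivially on $W$, and $Z=Q'$ otherwise. Choose a non-trivial weight $\lambda$ of $Z$ on $W$, with weight space $W_\lambda$ and stabiliser $T_1$ in $T$. We proceed in four steps.

*(i) The index $|T:T_1|$ is bounded, and we may assume $Z=Q'$.*

As a $T$-module, $W$ is induced from $W_\lambda$, so it has $k[T/T_1]$ as an image. Hence $(*)$ applies. We are done unless $N\le T_1$. If $Z=Q$, then $\lambda$ is a non-trivial character of $B$, and so is not fixed by $N$. From now on $Z=Q'$ and $N\le T_1$.

*(ii) There is a $T_1$-image of $W_\lambda$ that is tensor induced.*

Commutation modulo $\ker\lambda$ gives a non-zero $T_1$-invariant alternating form on $B$. Take a $T_1$-invariant complement to its radical. Decompose it as an orthogonal sum of non-zero subspaces $B_x$ permuted by $T_1$, with as many summands as possible. Let $X$ index one orbit of summands, and let $T_x$ be the stabiliser of $x\in X$. The preimages $Q_x$ of the $B_x$ in $Q/\ker\lambda$ are extraspecial, and so is their central product $Q_X$ over $X$.

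An extraspecial group has a unique simple module with a given faithful central character. For an extension by a $p$-group fixing that character, there is a unique simple module lying over it, and this module remains simple on restriction [Na, Theorem 8.11]. Let $W_x$ and $W_X$ be the resulting modules for $Q_x\rtimes T_x$ and $Q_X\rtimes T_1$. Both are images of $W_\lambda$.

Now tensor induce $W_x$ to $(\prod_{y\in X}Q_y)\rtimes T_1$, letting the other factors act trivially on $W_x$. The result factors through $Q_X\rtimes T_1$, and is simple for $Q_X$ with central character $\lambda$. By uniqueness it is $W_X$.

*(iii) The set $X$ has bounded size.*

As $\dim W_x\geq2$, the $T_x$-module $W_x$ has an image with basis $u,v$, where $v$ is fixed and $u$ is fixed modulo $v$. Tensor induce this image, and factor out the span of the basis tensors with at least two factors $v$. In the resulting image of $W_X$, the tensors with exactly one factor $v$ span a copy of $k[X]$ of codimension $1$. So $(*)$ applies.

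*(iv) The subgroup $C_{T_x}(B_x)$ has bounded index in $T$.*

Let $\bar T=T_x/C_{T_x}(B_x)$. Suppose $\bar T$ has a normal subgroup $E\cong C_p\times C_p$. Group the irreducible $E$-submodules of $B_x$ according to their kernels. This gives an orthogonal decomposition permuted by $T_x$, with at least two summands since $E$ is faithful. Translating it over $X$ contradicts our maximal choice.

So $\bar T$ has no non-cyclic abelian normal subgroup. By [Go, Theorem 5.4.10], it has a cyclic subgroup of index at most $2$, say of order $p^a$, and it is itself cyclic if $p$ is odd.

The group $C_{T_x}(B_x)$ centralises $Q_x$, so it acts on $W_x$ by scalars, and hence trivially. Also $\bar T$ acts faithfully on $W_x$, since it acts faithfully on $Q_x$. If $a\geq1$, a generator of the cyclic subgroup therefore has a Jordan block of size greater than $p^{a-1}$. So $W_x$ has the image $k[C_{p^{a-1}}]$ as a module for this subgroup, and $(*)$ bounds $a$.

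Since $C_B(N)=0$, the subgroup in (iv) does not contain $N$. ∎

For most primes, the open subgroups are not needed in this case.

**Corollary 2.2.** *Let $p$ be odd and not a Fermat prime, and let $S$ be a finitely generated pro-$p$ group with no lamplighter image. Then $|G:O_p(G)|$ is bounded over all $p$-separable $p'$-embeddings $G$ of $S$.*

*Proof.* In the associated test groups, $T$ acts faithfully on $O_{p'}(H)$. Follow the proof above. By Lemma 1.4(1), it suffices to find an image $k[T/A]$ of $W$ with $N\not\le A$, for then $|T:A|\le w(S)$. If $N\not\le T_1$, take $A=T_1$.

Otherwise $W_x$ has a permutation image $k[\Omega]$, with $|\Omega|\ge2$, on which the cyclic group $\bar T$ acts faithfully. This is clear if $\bar T=1$. If $\bar T\neq1$, Theorem B of [HH] says that a generator has a Jordan block of size $|\bar T|$. So $W_X$ has the image $k[\Omega^X]$, on which $N$ acts non-trivially. Project onto an orbit containing a point moved by $N$, and induce to $T$. ∎

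Reid asks in [R2] about groups with no image $C_p\wr C_p$, that is, with $w(S)=1$. Corollary 2.2 bounds their $p$-separable embeddings for these primes.

### 2.2 Components of order divisible by $p$

Fix a test group with $d(Y)\le d$, and let $\mathcal L$ be the set of components of $H$ of order divisible by $p$. Their centres are $p'$-groups, since $O_p(H)=1$.

**Lemma 2.3.** *The group $T$ has at most $d$ orbits on $\mathcal L$, each of size at most $w(T)$.*

*Proof.* Let $L\in\mathcal L$ have orbit $X$. Apply Tate's theorem to $LN_T(L)/C_T(L)$. This gives a homomorphism $N_T(L)\to C_p$ that kills $C_T(L)$ but not $T\cap L$.

The induced monomial representation maps $T\cap L$ onto a single coordinate of $\mathbb F_p[X]$. So its image contains the base group, and $w(T)\ge|X|$. Composing with the coordinate sum gives a homomorphism $T\to C_p$ that is non-trivial on $T\cap L$, and trivial on $T\cap L_1$ for all $L_1\in\mathcal L\setminus X$. The homomorphisms obtained from different orbits are linearly independent. ∎

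**Proposition 2.4.** *Suppose that $|T:C_T(O_{p'}(H))|\le m$ and $|\mathcal L|\le m$. Suppose also that for each $L\in\mathcal L$, the group $L/Z(L)$ either has order at most $m$, or is of Lie type of rank at most $m$ in characteristic other than $p$. Then the following hold, with bounds depending on $p$, $d$ and $m$.*

1. *For each component of the second kind, the field of definition has bounded degree $f$ over its prime field.*
2. *There is an integer $n$ such that a subgroup of bounded index in $Y$ has the image $C_p\wr C_n$, and $|T|$ is bounded in terms of $p,d,m$ and $n$.*

*Proof.* Let $T_1$ be the kernel of the action of $T$ on $O_{p'}(H)$ and on the set $\mathcal L$. It has bounded index. Since $C_H(F^*(H))$ is a $p'$-group, $T_1$ embeds in $\prod_{L\in\mathcal L}\mathrm{Aut}(L/Z(L))$.

By Lemma 1.6(1) and (2), $T$ therefore has a subnormal series with boundedly many cyclic factors. So it has a presentation with boundedly many generators and relators. As $d(Y)\le d$, it follows that $V$ is generated by boundedly many elements as a module for $T$, and hence for any subgroup of bounded index.

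Let $L\in\mathcal L$ be of the second kind, and use the notation of Lemma 1.6. For a subgroup $J$ of $T$, write $V_J=V/[V,J]$. We claim that
$$\dim V_J\ge cq^r\quad\text{whenever } J\le C_T(L).\tag{2.1}$$
Take a non-trivial $p'$-element $g\in L$. Then $[V,g]$ is a non-zero $J$-invariant direct summand of $V$, so $g$ acts non-trivially on $V_J$. As $L$ is perfect, $V_J$ has a non-trivial composition factor, and Lemma 1.6(4) proves the claim.

(1) Take $J=C_{T_1}(L)$. Then $V_J$ is a boundedly generated module for $T_1/J$. By (2.1) and Lemma 1.6(2) and (3),
$$c\,\ell^{fr/2}\le\dim V_J\le C_1\ell^{Mr}f^{r+1}$$
with $C_1$ bounded. This bounds $f$.

(2) The outer automorphism groups now have bounded order. So $T$ has an abelian subgroup $T_0=\prod_{L}D_L$ of bounded index and bounded rank. Here $D_L\le T\cap L$ is given by Lemma 1.6(1), and $D_L=1$ for the remaining components.

Let $e$ be the exponent of $T_0$; then $|T|$ is bounded in terms of $e$. Choose $L$ with $D_L=\langle y\rangle\times D_1$, where $y$ has order $e$, and let $J$ be the product of the other factors of $T_0$. We may assume $e$ is large. By (2.1),
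$$\dim V_{JD_1}\ge \dim V_J/|D_1|\ge (c/C)e.$$
The module $V_{JD_1}$ is boundedly generated over $\langle y\rangle$, so $y$ has a Jordan block whose size is at least a fixed multiple of $e$. Hence the $T_0$-module $V$ has an image $\bar V=\mathbb F_p[C_{s}]$, where $T_0$ acts through a cyclic image $C_s$ generated by $y$, with $s\geq p$ and $e/s$ bounded.

Let $\bar Y$ be the corresponding extension of $\bar V$ by $T_0$, and lift $y$ to $\bar Y$. Let $K$ be the kernel of $\bar Y\to C_s$. Since $\bar Y'\le\bar V\le Z(K)$, we have $[u^p,v]=[u,v]^p=1$ for all $u\in K$ and $v\in\bar Y$. So $K^p$ is central in $\bar Y$.

The subgroup $Y_1=\langle y\rangle\bar VK^p$ has bounded index, and $N=K^p\langle y^s\rangle C_{\bar V}(y)$ is central in $Y_1$. Thus
$$Y_1/N\cong(\bar V/C_{\bar V}(y))\rtimes C_s,$$
which has $C_p\wr C_{s/p}$ as an image. Take $n=s/p$. ∎

### 2.3 The lamplighter criterion

*Proof of Theorem A.* Suppose an open subgroup $U$ has a lamplighter image. Then it has images $\mathbb F_p[X]\rtimes T$ with $T$ faithful on $X$ and $|X|$ arbitrarily large.

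If $p$ is odd, let $R$ be the group of invertible diagonal matrices on $\mathbb F_p[X]$. If $p=2$, choose a system of blocks of size $2$ in $X$, and let $R$ be the product over the blocks of the subgroups of order $3$ in $\mathrm{GL}_2(2)$. In both cases $T$ normalises $R$ and acts faithfully on it. So $\mathbb F_p[X]\rtimes RT$ is a test group with $|H|\ge|X|$, and $b(U)$ is infinite.

Conversely, suppose no open subgroup has a lamplighter image, so that $w(U)$ is finite for every open $U$. This hypothesis passes to open subgroups, so it suffices to bound $|T|$ in the test groups for $S$.

Proposition 2.1 bounds $|T:C_T(O_{p'}(H))|$, and Lemma 2.3 bounds $|\mathcal L|$. For $L\in\mathcal L$, the group $A$ of automorphisms of $L/Z(L)$ induced by $N_T(L)$ is thus an image of an open subgroup of $S$ of bounded index. In particular, $d(A)$ is bounded.

Lemma 1.5(1) bounds the degree or rank of $L/Z(L)$ if it is alternating, or classical in characteristic other than $p$. In characteristic $p$, the hypothesis on $w$ bounds the integer $n$ of Lemma 1.5(2), hence $m$, and hence $|L/Z(L)|$. By the classification, Proposition 2.4 now applies. The hypothesis on $w$ bounds the integer $n$ occurring there, and hence $|T|$. ∎

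**Corollary 2.5.** *Let $S$ be a pro-$p$ group with a finite normal series in which each factor is hereditarily just infinite or of finite rank. Then $b(S)$ is finite.*

*Proof.* In each factor, every normal subgroup of every open subgroup is finitely generated. This property is preserved by extensions and images, and lamplighter groups do not have it. ∎

For example, this covers the direct product of two Nottingham groups, which has infinite rank and for which $\mathcal K(S)$ is infinite.

*Remark.* For odd $p$, every lamplighter group $\mathbb F_p[[X]]\rtimes T$ itself has layer-free $p'$-embeddings of unbounded index. They are the groups $\mathbb F_p[[X]]\rtimes((\mathbb F_p^\times)^{X_1}\rtimes T)$, where $X_1$ is a finite image of the $T$-space $X$. Compare the metabelian example in [R2, Proposition 1.5].

### 2.4 Normal subgroups outside the Frattini subgroup

*Proof of Theorem B.* Take a test group. Every normal subgroup of $Y$ not contained in $\Phi(Y)$ has index at most $t$, so $d(Y)\le1+\log_pt$. If $Y$ is cyclic, then $|H|<p$. Otherwise, factoring out one cyclic factor of $Y/Y'$ at a time shows that $|Y:Y'|\le t^2$.

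If $V\not\le\Phi(Y)$, then $|T|\le t$. So assume $V\le\Phi(Y)$ and $H\neq1$. By Lemma 1.2(3),
$$T\text{ normalises no non-trivial }p'\text{-subgroup of }H.\tag{2.2}$$
Hence $F^*(H)$ is the direct product $E$ of the members of $\mathcal L$, and these are simple. By Tate's theorem $T\cap E\not\le\Phi(T)$, so $|T:T\cap E|\le t$. Lemmas 2.3 and 1.5 now show that Proposition 2.4 applies, with $m$ depending only on $p$ and $t$.

Suppose $p=2$. An open subgroup with images $C_2\wr C_n$ for arbitrarily large $n$ has the image $C_2\wr\mathbb Z_2$, by an inverse limit argument. So Proposition 2.4(2) proves part 2.

Now let $p$ be odd. It remains to bound $|L|_p$ for a component $L$ of Lie type in characteristic $\ell\ne p$, where the rank $r$ and the degree $f$ are bounded. Suppose $|L|_p$ is large. Then $\ell>3$, so $q=\ell^f$ is odd and $L$ is not a Suzuki or Ree group. Write $L=\mathbf G^F/Z$, where $\mathbf G$ is simply connected and $Z=Z(\mathbf G^F)$.

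Let $e$ be the order of $q$ modulo $p$, and let $a$ be the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial of $\mathbf G^F$. For $j\ne e$, the $p$-part of $\Phi_j(q)$ is at most $p$. Hence $a\ge1$ and the $p$-part of $\Phi_e(q)$ is large. Let $u$ be the $p'$-part of $\Phi_e(q)$.

The Sylow $\Phi_e$-tori $\mathbf S$ of $\mathbf G$ are conjugate under $\mathbf G^F$, and $\mathbf S^F\cong(\mathbb Z/\Phi_e(q))^a$ [BM, §3]. The normaliser of $\mathbf S$ contains a $p$-Sylow subgroup of $\mathbf G^F$, provided that $p>3$ or $9$ divides $\Phi_e(q)$ [Ma, Theorem 5.14].

So the images in $L$ of the groups $O_{p'}(\mathbf S^F)$ form an $\mathrm{Aut}(L)$-invariant conjugacy class of size prime to $p$. Therefore $N_T(L)$ normalises one of them. Its $T$-conjugates lie in distinct components, so they generate a $T$-invariant $p'$-group. By (2.2), we conclude that
$$(\mathbb Z/u)^a\text{ embeds in }Z.$$

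Suppose $e\ge3$. Then $\Phi_e$ has at least two distinct roots, so by Siegel's theorem [Si] the largest prime factor of $\Phi_e(q)$ tends to infinity with $q$. Since $e<p$ and $|Z|$ is bounded, this bounds $q$, a contradiction.

Hence $e\le2$ and $u$ is even. The group $Z$ has $2$-rank at most $1$, except in untwisted type $D_r$ with $r$ even, where it has $2$-rank $2$ and $a=r\ge4$. So $a=1$, which occurs only in types $A_1$, $A_2$ and ${}^2A_2$. In the last two types $|Z|$ is odd. Thus $L=\mathrm{PSL}_2(q)$.

Now $D=T\cap L$ is cyclic. Let $A$ be the image of $N_T(L)$ in $\mathrm{Aut}(L)$. Then $A/D$ is cyclic of order at most $f$, so $A'=[D,A]$ has order at most $f$.

Consider the transfer $T\to A/A'$ defined by $N_T(L)$. It agrees with the natural map on $D$, because $D$ normalises every component and its conjugates in other components centralise $L$. Therefore $|D|/f\le|T:T'|\le t^2$. This bounds $|L|_p$, and the proof is complete. ∎

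**Example 2.6.** For $n\ge3$, let $D_n$ be dihedral of order $2^n$. Let $T_n=D_n\wr\langle\sigma\rangle$, with $\sigma$ of order $2$, act on the union $\Omega$ of two regular $D_n$-sets. Let $Y_n$ be the kernel of the homomorphism $\mathbb F_2[\Omega]\rtimes T_n\to C_2$ that is the coefficient sum on $\mathbb F_2[\Omega]$, is trivial on $D_n\times D_n$, and is non-trivial on $\sigma$.

Then $Y_n$ is an extension of the augmentation submodule $V$ by $T_n$. If $\delta$ is a basis vector, then $(\delta\sigma)^2=\delta+\delta^\sigma$ generates $V$ as a module. So $V\le\Phi(Y_n)$ and $d(Y_n)=3$.

Let $N$ be a normal subgroup of $Y_n$ not contained in $\Phi(Y_n)$. Taking commutators with the two factors $D_n$ shows that its image in $T_n$ contains $D_n'\times D_n'$, which has index $32$. As $V$ is a cyclic module, $|V:[V,N]|\le2^{32}$. So $|Y_n:N|\le2^{37}$, and the inverse limit $S$ of the groups $Y_n$ has $\mathcal K(S)$ finite.

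If $q=2^n-1$ is prime, then $D_n$ is a $2$-Sylow subgroup of $\mathrm{PSL}_2(q)$, acting regularly on the projective line. The kernel of the corresponding homomorphism on $\mathbb F_2[\Omega]\rtimes(\mathrm{PSL}_2(q)\wr C_2)$ is then a test group for $S$ with $T=T_n$. So $b(S)$ is infinite if there are infinitely many Mersenne primes.

## 3 A just infinite group with uncountably many $p'$-embeddings

In this section we prove Theorem C. Fix a Frobenius group $H=R\rtimes T$, where $|T|=p$ and the kernel $R$ is a minimal normal subgroup. Note that $O_p(H)=1$.

### 3.1 Two actions that agree on a Sylow subgroup

**Lemma 3.1.** *There are a finite $p$-group $F=F_0\times\langle\gamma\rangle$, with $F_0\neq1$ and $\gamma$ of order $p^2$, and faithful actions $\alpha_0,\alpha_1$ of $H$ on $F$ fixing $\gamma$, such that:*

1. *$\alpha_0$ and $\alpha_1$ agree on $T$, and induce the same action on $F/F'$;*
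2. *their numbers of fixed points $c_0$ and $c_1$ are different.*

*Proof.* Let $\Lambda$ be the free pro-$p$ group on the $H$-set $H/T$, and let $z$ be the generator fixed by $T$. The other generators are permuted freely by $T$. So $\Lambda\rtimes T$ is the free pro-$p$ product of $\langle z\rangle\times T$ and a free pro-$p$ group.

In a free pro-$p$ product, the centraliser of a non-trivial element of a factor lies in that factor [RZ, Theorem 9.1.12]. Hence $C_\Lambda(T)=\langle z\rangle$, and so $C_\Lambda(H)=1$.

Map $\Lambda$ to $C_p$ by sending all the generators to the same non-trivial element. By compactness, this map factors through a finite $H$-equivariant image $D$ of $\Lambda$ in which $C_D(H)$ lies in the kernel $K$ of $D\to C_p$. Write $z$ also for its image in $D$. The group $R$ acts non-trivially on $K$, since otherwise it would centralise $D$ and $H$ would fix $z$.

Let $H$ act diagonally on $D\wr C_p$. Put $F_0=K\wr C_p$ and $\zeta=(z,1,\dots,1)$. For $h\in H$, the element $h^{-1}h^\zeta$ lies in the base group of $F_0$, and it is trivial if $h\in T$. Let $\alpha_0(h)$ and $\alpha_1(h)$ be the automorphisms of $F_0$ induced by $h$ and $h^\zeta$, extended so as to fix $\gamma$. They differ by an inner automorphism, which gives (1). Both actions are faithful, because $R$ is the unique minimal normal subgroup of $H$.

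The action $\alpha_0$ has $p|C_K(H)|^p$ fixed points on $F_0$. The fixed points of $\alpha_1$ on $F_0$ correspond to those of $H$ on $\zeta F_0\zeta^{-1}$. An element of this group outside the base group has a coordinate outside $K$, so it is not fixed. Hence $\alpha_1$ has exactly $|C_K(H)|^p$ fixed points on $F_0$. ∎

### 3.2 The branch group

Let $\mathcal T$ be the rooted tree of finite words in the alphabet $F$. For a vertex $v$ and $g\in\mathrm{Aut}(\mathcal T)$, write $v*g$ for the automorphism that acts as $g$ below $v$ and trivially elsewhere. For $f\in F$, let $\rho(f)$ multiply the first letter of each word on the right by $f$. For $i=1,2$, put
$$u_i(f)=\prod_{j\ge0}(1^j\gamma^i)*\rho(f),$$
where $1^j\gamma^i$ is the word consisting of $j$ identity letters followed by the letter $\gamma^i$. Thus $u_i(f)$ fixes the first level, and its only non-trivial coordinates are $u_i(f)$ at the letter $1$ and $\rho(f)$ at the letter $\gamma^i$.

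Let $P$ be the closed subgroup generated by the three finite groups $\rho(F)$, $u_1(F)$ and $u_2(F)$. It is a finitely generated pro-$p$ group with $P/P'$ finite. Its first level stabiliser projects onto $P$ in every coordinate, so $P$ is transitive on every level. Let $l$ be the derived length of $F_0$.

**Lemma 3.2.**

1. *We have $v*P'\le P'$ for every vertex $v$.*
2. *The group $P^{(nl)}$ fixes level $n$, and induces $P$ below each vertex of that level.*
3. *Every subgroup $G$ of $\mathrm{Aut}(\mathcal T)$ containing $P$ with finite index is just infinite, and $P$ has trivial centraliser in $\mathrm{Aut}(\mathcal T)$.*

*Proof.* (1) Let $J$ be the set of $g\in P$ such that $z*g\in P'$ for one, and hence every, letter $z$. This is a normal subgroup of $P$. Since $\gamma$ has order at least $4$, the support $\{1,\gamma\}$ of $u_1(f)$ meets the support of each of
$$u_2(g)^{\rho(\gamma^{-1})},\qquad u_i(g)^{\rho(\gamma)},\qquad u_2(g)$$
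in a single letter. Taking commutators shows that $J$ contains $[\rho(f),\rho(g)]$, $[\rho(f),u_i(g)]$ and $[u_1(f),u_2(g)]$.

The coordinates of $[u_i(f),u_i(g)]$ are this element itself and $[\rho(f),\rho(g)]$, so it also lies in $J$. Hence $P/J$ is abelian, and (1) follows by induction on the length of $v$.

(2) Choose $f_j\in F_0^{(j)}\setminus F_0^{(j+1)}$ for $0\le j<l$. Put $y_0=u_i(f)$ and $y_{j+1}=[y_j,\rho(f_j)]$, so that $y_j\in P^{(j)}$. Put $\Omega_0=\langle\gamma\rangle$ and $\Omega_{j+1}=\Omega_j\cup\Omega_jf_j$.

By induction, $y_j$ is supported on $\Omega_j$, and $\Omega_j$ maps injectively to $F/F_0^{(j)}$. So $\Omega_j$ and $\Omega_jf_j$ are disjoint, and $y_{j+1}$ agrees with $y_j^{-1}$ on $\Omega_j$. Thus $u_i(f)^{\pm1}$ and $\rho(f)^{\pm1}$ occur as coordinates of $y_l$.

The group $P^{(l)}$ fixes the first level and is normalised by $\rho(F)$, so it projects onto $P$ in every coordinate. The general case follows by induction on $n$.

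(3) By (1) and (2), $P''$ contains $z*[P',P]$ for every letter $z$. As $P/P'$ is finite, $[P',P]$ is open, and hence so is $P''$.

Let $g\neq1$ be an automorphism of $\mathcal T$, moving the vertex $v$. For $x,y\in v*P'$ we have $[[x,g],y]=[x^{-1},y]$. So $g$ does not centralise $P$. If $g\in G$, its normal closure contains $v_1*P''$ for every $v_1$ on the level of $v$, and is therefore open. ∎

*Proof of Theorem C.* Given a sequence $\varepsilon=(\varepsilon_1,\varepsilon_2,\dots)$ of zeros and ones, let $H$ act on $\mathcal T$ by applying $\alpha_{\varepsilon_j}$ to the $j$-th letter of each word. Call the resulting group $H_\varepsilon$.

*(i) The group $H_\varepsilon$ normalises $P$, and $H_\varepsilon\cap P=1$.*

Clearly $H_\varepsilon$ normalises $\rho(F)$. An element $h$ fixes every vertex $1^j\gamma^i$, and conjugates $u_i(f)$ to
$$\prod_{j\ge0}(1^j\gamma^i)*\rho\bigl(f^{\alpha_{\varepsilon_{j+2}}(h)}\bigr).$$
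By Lemma 3.1(1), this differs from $u_i(f^{\alpha_0(h)})$ by a convergent product of elements of the groups $v*\rho(F')$. These lie in $P$ by Lemma 3.2(1). Finally, $P$ induces a regular group on the first level, whereas $H_\varepsilon$ acts faithfully there and has a fixed point.

Put $G_\varepsilon=P\rtimes H_\varepsilon$. The action of $T$ does not depend on $\varepsilon$, so all these groups have the same $p$-Sylow subgroup $S=P\rtimes T$. By Lemma 3.2, $S$ is insoluble and just infinite, and $O_{p'}(G_\varepsilon)=1$. Also $O_p(G_\varepsilon)=P$.

*(ii) If $G_\varepsilon\cong G_\eta$, then the two groups are conjugate in $\mathrm{Aut}(\mathcal T)$.*

An isomorphism $\phi$ restricts to an automorphism of $P$. The group $P$ is weakly branch, meaning that it is level-transitive and has non-trivial elements supported below every vertex. By Lavreniuk and Nekrashevych [LN, Theorem 7.3], every automorphism of such a group is induced by a homeomorphism of the boundary of the tree. Let $\theta$ be such a homeomorphism for $\phi$.

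Then $\theta$ permutes the orbits of $P^{(nl)}$ on the boundary. By Lemma 3.2(2), these orbits are the cones below the vertices of level $n$. Hence $\theta\in\mathrm{Aut}(\mathcal T)$. For $g\in G_\varepsilon$, the elements $g^\phi$ and $g^\theta$ induce the same automorphism of $P$, so they are equal by Lemma 3.2(3).

*(iii) The largest number of vertices of level $n$ fixed by a subgroup of $G_\varepsilon$ isomorphic to $H$ is $c_{\varepsilon_1}\cdots c_{\varepsilon_n}$.*

The subgroup $H_\varepsilon$ attains this number. Any other such subgroup maps isomorphically onto $G_\varepsilon/P$, since $O_p(H)=1$. Suppose it fixes a vertex of level $j-1$. Its element corresponding to $h\in H$ then acts on the next letter by $z\mapsto z^{\alpha_{\varepsilon_j}(h)}a_h$, for some $a_h\in F$. The common fixed letters, if there are any, form a coset of the fixed subgroup of $\alpha_{\varepsilon_j}$. So there are at most $c_{\varepsilon_j}$ of them, which proves the claim.

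Since $c_0\ne c_1$, claims (ii) and (iii) show that the isomorphism type of $G_\varepsilon$ determines $\varepsilon$. ∎

*Remark.* Suppose every open normal subgroup $P$ of $S$ has trivial centre and finite outer automorphism group. Then a layer-free $p'$-embedding $G$ lies between $\mathrm{Inn}(P)$ and $\mathrm{Aut}(P)$, where $P=O_p(G)$. In this situation the bounds of Theorems A and B do give finitely many isomorphism classes.

I have not been able to settle the following.

**Question 1.** Let $S$ be an infinite finitely generated pro-$2$ group with $\mathcal K(S)$ finite. Is $|G:O_2(G)|$ bounded over the $2'$-embeddings of $S$ itself? Example 2.6 concerns only images of $S$.

**Question 2.** Can a hereditarily just infinite pro-$p$ group have infinitely many $p'$-embeddings?

## Index of notation

- $b(S)$, $\mathcal K(S)$: Preface.
- $G,V,Y,H,T$ for a test group: Definition 1.1.
- $k$: the algebraic closure of $\mathbb F_p$.
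- $\mathcal L$: the components of $H$ of order divisible by $p$ (Section 2.2).
- $w(S)$: the supremum of the degrees of the wreath product images of $S$ (Section 1.2).

## References

[BGS] L. Bartholdi, R. Grigorchuk, Z. Šunić, *Branch groups*, Handbook of Algebra 3, 2003.

[BM] M. Broué, G. Malle, *Théorèmes de Sylow génériques pour les groupes réductifs sur les corps finis*, Math. Ann. 292 (1992).

[BMR] M. Bate, B. Martin, G. Röhrle, *On a question of Külshammer for representations of finite groups in reductive groups*, arXiv:1505.00377.

[CF] R. Carter, P. Fong, *The Sylow 2-subgroups of the finite classical groups*, J. Algebra 1 (1964).

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[Go] D. Gorenstein, *Finite Groups*, 2nd edition, Chelsea, 1980.

[HH] P. Hall, G. Higman, *On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem*, Proc. London Math. Soc. 6 (1956).

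[LaS] V. Landazuri, G. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974).

[LN] Y. Lavreniuk, V. Nekrashevych, *Rigidity of branch groups acting on rooted trees*, Geom. Dedicata 89 (2002).

[LoS] G. Losey, S. Stonehewer, *Local conjugacy in finite soluble groups*, Quart. J. Math. 30 (1979).

[Ma] G. Malle, *Height 0 characters of finite groups of Lie type*, Represent. Theory 11 (2007).

[Na] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge, 1998.

[R1] C. D. Reid, *Finiteness Properties of Profinite Groups*, PhD thesis, arXiv:1002.2935.

[R2] C. D. Reid, *The number of profinite groups with a specified Sylow subgroup*, J. Aust. Math. Soc. 99 (2015). Numbering follows arXiv:1301.2112.

[RZ] L. Ribes, P. Zalesskii, *Profinite Groups*, 2nd edition, Springer, 2010.

[Si] C. L. Siegel, *Approximation algebraischer Zahlen*, Math. Z. 10 (1921).

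[SS] T. Springer, R. Steinberg, *Conjugacy classes*, in Lecture Notes in Math. 131, Springer, 1970.

[We] A. Weir, *Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$*, Proc. Amer. Math. Soc. 6 (1955).

[Yo] T. Yoshida, *Character-theoretic transfer*, J. Algebra 52 (1978).
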